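\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question1}{Question 1}
\newtheorem*{question2}{Question 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\sign}{sign}

\title[Strongly exposed points and the ball topology]
{Strongly exposed points in dual balls and the ball topology of biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every separable Banach space is shown to have an equivalent norm whose dual unit ball is the norm closed convex hull of its strongly exposed points. The same holds for every Banach space $X$ containing $\ell_1(\dens X)$. For a generic equivalent norm on such a space, the ball topology agrees with the weak$^*$ topology on the unit ball of every iterated dual. This gives a negative answer to a question of Godefroy and Kalton (1989). Moreover, $\ell_1$ and $L_1[0,1]$ can be renormed so that the bidual norm is Fr\'echet differentiable on a dense open set, whereas no equivalent norm on $C[0,1]$ has a densely Fr\'echet differentiable bidual norm.
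\end{abstract}

\maketitle

\section{Introduction}

A copy of $\ell_1$ in a Banach space $X$ affects the geometry of $X^*$ and $X^{**}$ in many ways. Some effects are visible in every equivalent norm. By a theorem of B.~Maurey \cite{Ma}, if $X$ is separable and contains $\ell_1$, then some $x^{**}\neq0$ satisfies $\|x+x^{**}\|=\|x-x^{**}\|$ for all $x\in X$. Other effects appear after a renorming. G.~Godefroy \cite{Go} proved that every space containing $\ell_1$ has an equivalent octahedral norm. For separable spaces, J.~Langemets and G.~L\'opez-P\'erez \cite{LL} obtained a norm with octahedral bidual, so that all convex combinations of slices of $B_{X^*}$ have diameter two.

In the absence of $\ell_1$, dual balls are well behaved in every norm. They are the norm closed convex hulls of their extreme points \cite{Ha}, and they contain arbitrarily small convex combinations of slices \cite{GGMS}. Furthermore, the weak$^*$ topology of $B_{X^{**}}$ can be read off from the metric. To state this, recall that the \emph{ball topology} of a Banach space is the topology generated by the complements of its closed balls. G.~Godefroy and N.~Kalton proved the following.

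\begin{theorem*}[see \cite{GK}]
If $X$ does not contain $\ell_1$, then the ball topology and the weak$^*$ topology agree on $B_{X^{**}}$. If $X$ contains $\ell_1$, then for some equivalent norm the ball topology is not Hausdorff on $B_{X^{**}}$.
\end{theorem*}

They asked whether the renorming is needed. The question is recalled at the end of \cite{LL}.

\begin{question1}[see {\cite[Question F]{GK}}]
Let $X$ contain $\ell_1$. Does the ball topology fail to be Hausdorff on $B_{X^{**}}$ for every equivalent norm on $X$?
\end{question1}

Strongly exposed points of $B_{X^*}$ are continuous on $B_{X^{**}}$ for the ball topology. Thus a positive answer to the next question would refute Question 1 for every separable space containing $\ell_1$. It would also give the opposite extreme to the renorming of \cite{LL}.

\begin{question2}
Does every separable Banach space $X$ have an equivalent norm for which $B_{X^*}$ is the norm closed convex hull of its strongly exposed points?
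\end{question2}

The exposing functionals must be allowed to lie in $X^{**}$, since the weak$^*$ strongly exposed points form a norm separable set.

The purpose of this paper is to answer both questions. We call an infinite-dimensional Banach space $X$ \emph{$\ell_1$-full} if it contains an isomorphic copy of $\ell_1(\kappa)$, where $\kappa=\dens X$ is its density character. Separable spaces containing $\ell_1$ are $\ell_1$-full. So are all spaces of density continuum containing $\ell_\infty$, such as $\ell_\infty$, $\ell_\infty/c_0$ and $\mathcal L(\ell_2)$.

\begin{theorem*}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ is separable or $\ell_1$-full, then for some equivalent norm $B_{X^*}$ is the norm closed convex hull of its strongly exposed points.
\item If $X$ is $\ell_1$-full, then for a residual set of equivalent norms the ball topology and the weak$^*$ topology agree on the unit ball of every iterated dual of $X$.
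\item If $X$ is separable and contains a complemented copy of $\ell_1$, then for some equivalent norm the bidual norm is Fr\'echet differentiable on a dense open set.
\item For no equivalent norm on $C[0,1]$ is the bidual norm Fr\'echet differentiable on a dense set.
\end{enumerate}
\end{theorem*}

By (2), most norms on $\ell_1$, $C[0,1]$ or $\ell_\infty$ are counterexamples to Question 1. By (4), one cannot strengthen (1) by requiring the strongly exposing functionals to be dense.

The idea of producing strongly exposed points by adding a dense subset of a small ball to a biorthogonal system comes from the renormings of W.~Schachermayer \cite{Sc} and of B.~Godun and S.~Troyanski \cite{GT}; see also \cite{JM}. Applied to $X^*$, these constructions need not give dual norms. The difficulty is that weak$^*$ closure adds barycentres of non-atomic measures, and in the presence of $\ell_1$ these may be far from the convex hull of the original points.

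The paper is arranged as follows. Section 2 collects elementary lemmas. In Section 3 a fixed point argument provides large $C(L)$ quotients of $\ell_1$-full spaces, and we construct weak$^*$ compact convex sets of measures in which the strongly exposed points are norm dense. Section 4 contains the proofs of (1) and (2), in Theorems \ref{thm:main} and \ref{thm:generic}, and an application to unique preduals. Section 5 contains the proofs of (3) and (4), in Theorems \ref{thm:alpha} and \ref{thm:C01}, and ends with two questions.

All Banach spaces are real and all compact spaces are Hausdorff. We write $B_X$ for the closed unit ball of $X$, $X^{(n)}$ for its $n$th dual, and $T^{(n)}$ for the $n$th adjoint of an operator $T$. For compact $L$, we put $M(L)=C(L)^*$ and let $P(L)$ be the set of probability measures with the weak$^*$ topology. The Cantor set is $\Delta=\{0,1\}^{\N}$. For a finite sequence $s\in\{0,1\}^{<\N}$ of length $|s|$, the set of its extensions in $\Delta$ is $[s]$, and $t|n$ is the initial segment of $t\in\Delta$ of length $n$. A property holds for a \emph{generic} point if it holds on a residual set.

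\section{Preliminary results}

A point $z$ of a bounded set $D\subset E$ is \emph{strongly exposed} by $H\in E^*$ if $H(z)=\sup H(D)$ and every sequence in $D$ maximizing $H$ converges to $z$ in norm. By the Hahn--Banach theorem, isomorphic embeddings preserve strongly exposed points. By \v Smulyan's lemma \cite[Chapter I]{DGZ}, the norm of $E^*$ is Fr\'echet differentiable at $H$ exactly when $H$ strongly exposes a point of $B_E$, and this point is then the derivative.

The first lemma is a quantitative form of the known link between differentiability and the ball topology (cf.\ \cite{GK}).

\begin{lemma}\label{lem:ball}
Let $E$ be a Banach space and $z\in E$. Suppose that there are $h\in E^*$, $a\in\R$ and $r,\eta>0$ such that
\[
\bigl|\,\|h+g\|-a-g(z)\bigr|\le\eta r\quad\text{for all }g\in rB_{E^*}.
\]
If $g_\alpha\to g$ in $B_{E^*}$ for the ball topology, then $\limsup_\alpha|(g_\alpha-g)(z)|\le2\eta$.
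\end{lemma}

\begin{proof}
The functions $f\mapsto\|h\pm rf\|$ are lower semicontinuous for the ball topology. Hence, for both signs,
\[
a\pm rg(z)-\eta r\le\|h\pm rg\|\le\liminf_\alpha\bigl(a\pm rg_\alpha(z)+\eta r\bigr).\qedhere
\]
\end{proof}

The ball topology of $E^*$ is always coarser than the weak$^*$ topology. By the lemma, the two agree on $B_{E^*}$ whenever the strongly exposed points of $B_E$ span a dense subspace of $E$.

\begin{lemma}\label{lem:glue}
Let $D_1,\dots,D_n$ be bounded convex subsets of $E$. Suppose that $f\in E^*$ takes a constant value $a$ on $D_1$ and that $\sup f(D_j)<a$ for $j>1$. Then every strongly exposed point of $D_1$ is strongly exposed in $\co(D_1\cup\dots\cup D_n)$.
\end{lemma}

\begin{proof}
Let $H$ strongly expose $z$ in $D_1$. For large $N$, the supremum of $H+Nf$ on each $D_j$, $j>1$, is less than its value at $z$. If convex combinations $\sum_j\lambda_{j,m}z_{j,m}$, with $z_{j,m}\in D_j$, form a maximizing sequence for $H+Nf$, then $\lambda_{1,m}\to1$ and $H(z_{1,m})\to H(z)$. So the sequence converges to $z$.
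\end{proof}

Following \cite{Sc}, a space $E$ has \emph{property $\alpha$} if there are $\rho<1$ and a family $(z_i,F_i)$ in $E\times E^*$ such that $B_E$ is the norm closed convex hull of the points $\pm z_i$, and
\[
F_i(z_i)=1,\qquad |F_i(z_j)|\le\rho\quad(j\ne i).
\]
We include the proof of the following standard fact.

\begin{lemma}\label{lem:alpha}
If $E$ has property $\alpha$, then each $z_i$ is strongly exposed in $B_E$, and the norm of $E^*$ is Fr\'echet differentiable on a dense open set.
\end{lemma}

\begin{proof}
Given $G\in E^*$ and $\theta>0$, choose $i$ and a sign $\sigma$ with $\sigma G(z_i)>\|G\|-\theta(1-\rho)$. Then $H=G+\sigma\theta F_i$ satisfies
\[
\sigma H(z_i)>\|G\|+\theta\rho\ge\sup_{j\ne i}|H(z_j)|.
\]
Thus the norm agrees with evaluation at $\sigma z_i$ near $H$. For the first assertion take $G=0$, in which case every $i$ may be chosen.
\end{proof}

Let $W$ be a space $M(L)$ or $\ell_1(\kappa)$. By its \emph{atoms} we mean the Dirac measures or the unit basis vectors, respectively. Let $P_W$ be the set of positive elements of norm one. We shall use the usual representation $W^*=C(\widetilde L)$, $W^{**}=M(\widetilde L)$, with $\widetilde L$ compact. The set $P_W$ is weak$^*$ dense in $P(\widetilde L)$. Each atom of $W$ is the evaluation at an isolated point of $\widetilde L$, and so it is also an atom of $W^{**}$.

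\begin{lemma}\label{lem:atoms}
Let $T\colon W\to E$ be an operator and let $D\subset E$ contain $T(P_W)$. If the images of the atoms of $W$ are norm dense in $D$, then $T^{**}$ maps the set of atoms of $W^{**}$ onto the weak$^*$ closure $\overline D$ of $D$ in $E^{**}$, and $T^{**}(P_{W^{**}})=\overline D$.
\end{lemma}

\begin{proof}
Weak$^*$ continuity gives $T^{**}(P_{W^{**}})\subset\overline D$. The set $\{T^{**}\delta_t:t\in\widetilde L\}$ is weak$^*$ compact and contains a dense subset of $D$, so it contains $\overline D$.
\end{proof}

Finally, we recall that the surjective operators with infinite-dimensional kernel between two Banach spaces form a norm open set. This follows from the stability of surjectivity and of the semi-Fredholm index.

\section{Towers of measures}

A.~Pe{\l}czy\'nski \cite{Pe} proved that $C[0,1]$ is a quotient of every separable space containing $\ell_1$. This fails for $\ell_\infty$, but the following version holds at every density. Its proof uses the Fan--Glicksberg theorem \cite{Fa,Gl}: a set-valued self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point if it has closed graph and nonempty convex values.

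\begin{proposition}\label{prop:quotient}
Let $X$ be $\ell_1$-full, $\kappa=\dens X$, and let $\Lambda$ be a nonempty compact space of weight at most $\kappa$. There are a compact space $L$ of weight at most $\kappa$, a continuous surjection $\varphi\colon L\to\Lambda$, and a surjective operator $Q\colon X\to C(L)$ with infinite-dimensional kernel.
\end{proposition}

\begin{proof}
Let $K=(B_{X^*},w^*)$. Since $K\times\Lambda$ has weight at most $\kappa$, the space $C(K\times\Lambda)$ is a quotient of $\ell_1(\kappa)$. Hence there are a closed subspace $Y$ of $X$ and a surjective operator $U\colon Y\to C(K\times\Lambda)$ with $\|U\|\le1$ and infinite-dimensional kernel. Consider the compact set
\[
L=\{(f,t)\in K\times\Lambda: f(y)=(Uy)(f,t)\text{ for all }y\in Y\},
\]
and put $\varphi(f,t)=t$ and $(Qx)(f,t)=f(x)$.

Fix $t\in\Lambda$. The set-valued map
\[
f\longmapsto\{g\in K: g(y)=(Uy)(f,t)\text{ for all }y\in Y\}
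\]
has closed graph and convex values. The values are nonempty by the Hahn--Banach theorem. A fixed point $f$ satisfies $(f,t)\in L$, so $\varphi$ is onto.

For $y\in Y$ we have $Qy=(Uy)|_L$. Therefore $\ker U\subset\ker Q$, and $Q$ is onto by Tietze's theorem.
\end{proof}

We now introduce an inverse limit of simplices in which every measure of one level is represented by a Dirac measure of the next.

\begin{definition}
A \emph{tower} in a compact space $L$ consists of pairwise disjoint nonempty closed sets $L_1,L_2,\ldots\subset L$ and weak$^*$ continuous operators $T_j\colon M(L_{j+1})\to M(L_j)$ such that
\[
\{T_j\delta_t:t\in L_{j+1}\}=P(L_j).
\]
Its \emph{limit} is the set
\[
C=\Bigl\{\sum_{j=1}^\infty2^{-j}\mu_j:\ \mu_j\in P(L_j),\ T_j\mu_{j+1}=\mu_j\text{ for all }j\Bigr\}\subset M(L).
\]
\end{definition}

The set $C$ is convex and weak$^*$ compact. Note that $T_j$ maps $P(L_{j+1})$ onto $P(L_j)$. Thus every member of $P(L_n)$ occurs as $\mu_n$ in some element of $C$.

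\begin{lemma}\label{lem:tower}
Let $C$ be the limit of a tower in $L$.
\begin{enumerate}
\item The strongly exposed points of $C$ are norm dense in $C$.
\item The weak$^*$ closure of $C$ in $M(L)^{**}=M(\widetilde L)$ is the limit of a tower in $\widetilde L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Fix $\mu=\sum2^{-j}\mu_j\in C$ and $n\in\N$. Put $\nu_j=\mu_j$ for $j\le n$. For $j>n$, choose recursively $t_j\in L_j$ such that $\nu_j=\delta_{t_j}$ satisfies $T_{j-1}\nu_j=\nu_{j-1}$. Then $\nu=\sum2^{-j}\nu_j\in C$ and $\|\nu-\mu\|\le2^{1-n}$.

The functional $H(\lambda)=\lambda(\{t_j:j>n\})$ attains its maximum $2^{-n}$ over $C$ at $\nu$. Let $\lambda^m=\sum2^{-j}\lambda_j^m\in C$ be a maximizing sequence. For $j>n$ we have $\lambda_j^m(\{t_j\})\to1$, that is, $\|\lambda^m_j-\nu_j\|\to0$. Applying $T_n,\dots,T_1$ gives the same for $j\le n$. Hence $\|\lambda^m-\nu\|\to0$.

(2). The indicator functions of the sets $L_j$ are disjoint idempotents in $C(L)^{**}$. They determine disjoint clopen sets $\widetilde L_j\subset\widetilde L$ with $M(L_j)^{**}=M(\widetilde L_j)$. By Lemma \ref{lem:atoms}, these sets and the operators $T_j^{**}$ form a tower. Its limit $\widetilde C$ is weak$^*$ compact and contains $C$.

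Let $\widetilde\mu=\sum2^{-j}\widetilde\mu_j\in\widetilde C$ and $n\in\N$. Choose a net $\mu^\alpha=\sum2^{-j}\mu_j^\alpha$ in $C$ with $\mu_n^\alpha\to\widetilde\mu_n$ weak$^*$ in $M(\widetilde L)$. Then $\mu_j^\alpha\to\widetilde\mu_j$ for all $j\le n$, so every weak$^*$ cluster point of the net is within $2^{1-n}$ of $\widetilde\mu$. As $n$ is arbitrary, $\widetilde\mu$ lies in the weak$^*$ closure of $C$.
\end{proof}

\section{Main results}

For an $\ell_1$-full space, the new dual ball will be the convex hull of four copies of the limit of a tower.

\begin{theorem}\label{thm:main}
Let $X$ be a Banach space which is separable or $\ell_1$-full. Then $X$ has an equivalent norm for which $B_{X^*}$ is the norm closed convex hull of its strongly exposed points. If $X$ is $\ell_1$-full, the norm can be chosen so that the same holds for the unit ball of $X^{(2k+1)}$ for every $k\ge0$.
\end{theorem}

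\begin{proof}
\emph{Case 1: $X$ is $\ell_1$-full.} Apply Proposition \ref{prop:quotient} to $\Lambda=(B_{X^*},w^*)\times[0,1]^\kappa$ and write $\varphi=(\varphi_1,\varphi_2)$. Define $S\colon X\to C(L)$ by $(Sx)(t)=\varphi_1(t)(x)$, so that $S^*\delta_t=\varphi_1(t)$.

Choose disjoint closed subsets $I_1,I_2,\dots$ of $[0,1]^\kappa$, each homeomorphic to $[0,1]^\kappa$, and put $L_1=\varphi_2^{-1}(I_1)$. Suppose that $L_j$ is defined. Since $P(L_j)$ has weight at most $\kappa$, it is homeomorphic to a closed set $I'_{j+1}\subset I_{j+1}$. Put $L_{j+1}=\varphi^{-1}(\{0\}\times I'_{j+1})$. We obtain a continuous surjection $\pi_j\colon L_{j+1}\to P(L_j)$. Let $T_j$ be the adjoint of the operator sending $h\in C(L_j)$ to the function $t\mapsto\int h\,d\pi_j(t)$.

This defines a tower; let $C$ be its limit. Since $\varphi_1(L_1)=B_{X^*}$ and $\varphi_1$ vanishes on the other $L_j$,
\begin{equation}\label{eq:content}
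S^*(C)=\tfrac12B_{X^*}.
\end{equation}

For small $\eps>0$, both $Q_1=Q$ and $Q_2=Q+\eps S$ are onto and have infinite-dimensional kernels. Their adjoints are isomorphic embeddings. By Lemma \ref{lem:tower}, the strongly exposed points of $C_i=Q_i^*(C)$ are norm dense in $C_i$. Choose linearly independent $x_1\in\ker Q_1$ and $x_2\in\ker Q_2$, a number
\[
a>\sup\{|f(x_i)|:f\in C_1\cup C_2,\ i=1,2\},
\]
and $v_1,v_2\in X^*$ with $v_i(x_j)=a\delta_{ij}$. Let $B$ be the convex hull of the four sets $\pm(v_i+C_i)$.

The set $B$ is symmetric and weak$^*$ compact. For $\mu,\nu\in C$ we have $Q_i^*(\mu-\nu)\in2B$, and hence $\eps S^*(\mu-\nu)\in4B$. By \eqref{eq:content}, $\eps B_{X^*}\subset4B$. So $B$ is the dual ball of an equivalent norm on $X$.

The functional $\pm x_i$ equals $a$ on $\pm(v_i+C_i)$ and has supremum less than $a$ on the other three sets. By Lemma \ref{lem:glue}, the strongly exposed points of the four sets are strongly exposed in $B$. Their norm closed convex hull is therefore $B$.

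The new unit ball of $X^{***}$ is the weak$^*$ closure of $B$. It is thus the convex hull of the four sets $\pm(v_i+Q_i^{***}(\overline C))$, where $\overline C$ is the weak$^*$ closure of $C$ in $M(L)^{**}$. By Lemma \ref{lem:tower}, $\overline C$ is again the limit of a tower. The functionals $\pm x_i$ separate the four sets as before. The preceding argument applies, and induction gives the conclusion for every odd dual.

\emph{Case 2: $X$ is separable and does not contain $\ell_1$.} If $X^*$ is separable, it has the Radon--Nikod\'ym property. Every closed bounded convex subset of $X^*$ is then the closed convex hull of its strongly exposed points \cite{Ph}.

Suppose that $X^*$ is not separable. Stegall's theorem \cite[Theorem 1]{St} gives a weak$^*$ continuous map $\phi\colon\Delta\to B_{X^*}$ and vectors $x_s\in2B_X$, $s\in\{0,1\}^{<\N}$, such that
\[
\sup_{t\in\Delta}|\phi(t)(x_s)-\mathbf 1_{[s]}(t)|\longrightarrow0\quad\text{as }|s|\to\infty.
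\]
A weak$^*$ cluster point $F_t\in2B_{X^{**}}$ of $(x_{t|n})_n$ equals $1$ at $\phi(t)$ and $0$ at $\phi(t')$ for $t'\ne t$. Reindex $\phi$ and $F$ by $\Delta\times\mathbb Z_3$, which is homeomorphic to $\Delta$. Take a continuous surjection $y\colon\Delta\to(B_{X^*},w^*)$ and put
\[
z_{t,i}=\phi(t,i)-\phi(t,i+1)+\tfrac1{16}y(t),\qquad G_{t,i}=F_{t,i}-F_{t,i+1}.
\]
Then $G_{t,i}(z_{t,i})\ge7/4$, while $|G_{t,i}(z_{t',j})|\le5/4$ for $(t',j)\ne(t,i)$.

Let $B$ be the weak$^*$ closed convex hull of the weak$^*$ compact set $D=\{\pm z_{t,i}\}$. Averaging over $i$ shows that $\frac1{16}B_{X^*}\subset B$, so $B$ is the dual ball of an equivalent norm. Its extreme points lie in $D$ by Milman's theorem. Since $X$ does not contain $\ell_1$, $B$ is the norm closed convex hull of its extreme points \cite{Ha}. Thus the new dual norm has property $\alpha$ with $\rho=5/7$, and Lemma \ref{lem:alpha} completes the proof.
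\end{proof}

This answers Question 2 positively and, by Lemma \ref{lem:ball}, Question 1 negatively. We show next that counterexamples to Question 1 are generic, and that all duals can be treated at once.

The set $\mathcal N(X)$ of equivalent norms on $X$ is complete for the metric $\sup_{x\ne0}|\log(p(x)/q(x))|$, which induces uniform convergence on bounded sets. Passing to dual norms preserves this distance. We use one symbol for a norm and for the norms it induces on all duals. The next lemma covers two situations.
\begin{itemize}
\item[(I)] $Z=X$, $E=X^*$, $W=M(L)$, and $A=R^*\colon W\to E$, where $R\colon X\to C(L)$ is onto but not injective.
\item[(II)] $Z=X^*$, $E=X$, $W=\ell_1(\kappa)$, and $A\colon W\to E$ is an operator such that $R=A^*$ is onto but not injective.
\end{itemize}

\begin{lemma}\label{lem:generic}
In either situation, a generic norm in $\mathcal N(X)$ has the following property. If $k\ge0$ and $g_\alpha\to g$ for the ball topology in the unit ball of $E^{(2k+1)}$, then $(g_\alpha-g)(A^{(2k)}u)\to0$ for every atom $u$ of $W^{(2k)}$.
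\end{lemma}

\begin{proof}
Fix $\eta>0$. It suffices to find a dense open set of norms for which
\begin{equation}\label{eq:osc}
\limsup_\alpha|(g_\alpha-g)(A^{(2k)}u)|\le\eta
\end{equation}
holds for all such $k$, nets and atoms.

Let $p\in\mathcal N(X)$ and $\gamma>0$, and compute $\|R\|$ with respect to $p$. Choose $h_0\in\ker R$, $e\in E$ and $\tau>0$ with
\[
p(h_0)=1,\qquad\langle h_0,e\rangle=1+\gamma,\qquad p(e)\le1+2\gamma,\qquad\tau\|R\|\le\gamma.
\]
Define
\begin{equation}\label{eq:q}
q(h)=\max\{p(h),\ |\langle h,e\rangle|+\tau\|Rh\|\}\qquad(h\in Z).
\end{equation}
In situation (II) this is weak$^*$ lower semicontinuous, hence a dual norm. So in both situations it determines $q\in\mathcal N(X)$ with $p\le q\le(1+3\gamma)p$. We prove \eqref{eq:osc} for all norms near $q$.

The space $V=E^{(2k+1)}$ is $Z$ or an even dual of $Z$. Formula \eqref{eq:q} describes an isometric embedding of $(Z,q)$ into $(Z,p)\oplus_\infty(\R\oplus_1R(Z))$. Taking second adjoints, we see that it remains valid on $V$, with $R$ replaced by
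\[
\widehat R=(A^{(2k)})^*\colon V\to(W^{(2k)})^*=C(\widetilde L).
\]
All the operators $A^{(2k)}$ are bounded below by the same constant. Hence there is $c$, independent of $k$, such that every norm-one function has a preimage under $\widehat R$ of $p$-norm at most $c$. Choose $\theta,r>0$ with
\[
(2+2\gamma)(\theta c+r)\le\gamma,\qquad r\|R\|\le\theta/2.
\]

Let $u$ be an atom of $W^{(2k)}$, and let $\chi$ be the indicator function of the corresponding isolated point of $\widetilde L$. Take $v\in V$ with $\widehat Rv=\chi$ and $p(v)\le c$, and put $h_\pm=h_0\pm\theta v$. If $f\in V$ and $p(f)\le r$, our choices give
\[
p(h_\pm+f)\le\min\{2,\langle h_\pm+f,e\rangle\},\qquad
\|\widehat R(h_\pm+f)\|=\theta\pm f(A^{(2k)}u).
\]
Consequently
\[
q(h_\pm+f)=q(h_\pm)+f(z_\pm),\quad\text{where }z_\pm=e\pm\tau A^{(2k)}u.
\]

Let $0<\sigma\le1/2$. Every $q'$ in a suitable neighbourhood of $q$ satisfies $|q'-q|\le\sigma p$ on all duals. If $q'(f)\le r/2$, then $p(f)\le r$, and so
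\[
|q'(h_\pm+f)-q(h_\pm)-f(z_\pm)|\le2\sigma.
\]
Lemma \ref{lem:ball}, applied to $q'$, gives $\limsup|(g_\alpha-g)(z_\pm)|\le8\sigma/r$. Since $z_+-z_-=2\tau A^{(2k)}u$, we obtain \eqref{eq:osc} as soon as $8\sigma\le\eta r\tau$. This condition does not depend on $k$ or $u$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $X$ be $\ell_1$-full. For a generic equivalent norm on $X$, the ball topology and the weak$^*$ topology agree on the unit ball of $X^{(n)}$ for every $n\ge1$.
\end{theorem}

\begin{proof}
For even $n$ we use situation (I). Apply Proposition \ref{prop:quotient} to $\Lambda=(B_{X^*},w^*)$, define $(Sx)(t)=\varphi(t)(x)$, and put $A=Q^*$ and $T=S^*$. For odd $n$ we use situation (II). Let $A\colon\ell_1(\kappa)\to X$ be an isomorphic embedding whose range has infinite codimension, and let $T\colon\ell_1(\kappa)\to X$ send the basis onto a dense subset of $B_X$.

In both cases $\|T\|\le1$, and $T$ maps the atoms of $W$ onto a dense subset of $B_E$. By Lemma \ref{lem:atoms} and induction, $T^{(2k)}$ maps the atoms of $W^{(2k)}$ onto a norm dense subset of the original unit ball of $E^{(2k)}$.

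For small $\eps>0$, Lemma \ref{lem:generic} applies to both $A$ and $A+\eps T$. Take a norm in the intersection of the four residual sets so obtained. If $g_\alpha\to g$ for the ball topology in the unit ball of $E^{(2k+1)}$, subtraction gives $(g_\alpha-g)(T^{(2k)}u)\to0$ for all atoms $u$. As the net is bounded, $g_\alpha\to g$ weak$^*$.
\end{proof}

Together with the theorem of Godefroy and Kalton for spaces not containing $\ell_1$, this gives the following.

\begin{corollary}
For a generic equivalent norm on any separable Banach space $X$, the ball topology on $B_{X^{**}}$ is the weak$^*$ topology. In particular, it is Hausdorff.
\end{corollary}

The next consequence uses the argument by which the ball topology is applied to unique preduals in \cite{GK}.

\begin{corollary}
For a generic equivalent norm on an $\ell_1$-full space $X$ and every $n\ge1$, each linear isometry from $X^{(n)}$ onto a dual space is weak$^*$ continuous. Hence $X^{(n)}$ has a unique isometric predual, and each linear isometry of $X^{(n)}$ onto itself is the $n$th adjoint of an isometry of $X$.
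\end{corollary}

\begin{proof}
Pull back the weak$^*$ topology of the range to $B_{X^{(n)}}$. The result is compact and finer than the ball topology, which is Hausdorff. So the two coincide, and the isometry is weak$^*$ continuous on the ball. It is weak$^*$ continuous by the Banach--Dieudonn\'e theorem. The last assertion follows by taking preadjoints $n$ times.
\end{proof}

\section{Fr\'echet smoothness of bidual norms}

We now ask whether the strongly exposing functionals in Theorem \ref{thm:main} can be made dense in $X^{**}$. The answer is positive for $\ell_1$, $L_1[0,1]$ and the trace class, among other spaces.

\begin{theorem}\label{thm:alpha}
Let $X$ be separable and contain a complemented copy of $\ell_1$. Then $X$ has an equivalent norm whose dual has property $\alpha$. Its bidual norm is Fr\'echet differentiable on a dense open set.
\end{theorem}

\begin{proof}
We first construct a continuous surjection $y\colon\Delta\to(B_{X^*},w^*)$ such that every $y([s])$ is convex. Let $(x_n)_{n\ge0}$ list a countable dense subset of $B_X$, with each element repeated infinitely often. Put $K_\emptyset=B_{X^*}$. Given $K_s$, let $K_{s0}$ and $K_{s1}$ be the parts of $K_s$ where $x_{|s|}$ is at most, respectively at least, the midpoint of the interval $x_{|s|}(K_s)$. These sets are nonempty, convex and weak$^*$ compact. The oscillation of each $x_n$ on $K_s$ tends to zero as $|s|\to\infty$. Hence $\bigcap_nK_{t|n}$ is a single point $y(t)$, the map $y$ is continuous, and $y([s])=K_s$.

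Let $Q$ be an operator from $X$ onto $\ell_1(\N\times\{0,1\}^{<\N})$. Choose preimages $x_{m,s}$ of the basis vectors, with norms bounded by some $c$. For $m\in\N$ and $t\in\Delta$, let $\chi_{m,t}$ be the indicator function of $\{(m,t|n):n\ge0\}$, and let $F_{m,t}\in X^{**}$ be a weak$^*$ cluster point of $(x_{m,t|n})_n$. With $\eps=1/(4c)$, put
\[
z_{m,t}=Q^*\chi_{m,t}+\eps y(t).
\]
Then $F_{m,t}(z_{m,t})\ge3/4$, and $|F_{m,t}(z_{m',t'})|\le1/4$ for $(m',t')\ne(m,t)$.

Let $B$ be the norm closed convex hull of the points $\pm z_{m,t}$. Since $\|\sum_{m\le N}\chi_{m,t}\|_\infty=1$, the averages $N^{-1}\sum_{m\le N}z_{m,t}$ converge in norm to $\eps y(t)$. Thus $\eps B_{X^*}\subset B$. By Lemma \ref{lem:alpha}, it only remains to show that $B$ is weak$^*$ compact.

Setting $z_{\infty,t}=\eps y(t)$ makes $z$ weak$^*$ continuous on the compact space $(\N\cup\{\infty\})\times\Delta$. The weak$^*$ integrals $\int z\,d\mu$ with $\|\mu\|\le1$ form a weak$^*$ compact set containing $B$. We show that they all belong to $B$. Write $\mu=\sum a_j\mu_j$, where $\sum|a_j|\le1$ and each $\mu_j$ is a Dirac measure or a non-atomic probability on some $\{m\}\times\Delta$. Dirac measures and the case $m=\infty$ give points of $B$. So we may fix $m\in\N$ and regard $\mu$ as a non-atomic probability on $\Delta$.

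Given $\eta>0$, choose $n$ such that $\mu([s])\le\eta$ whenever $|s|=n$. Since $y([s])$ is convex and compact, there is $t_s\in[s]$ with
\[
\mu([s])\,y(t_s)=\int_{[s]}y\,d\mu.
\]
Put $\nu=\sum_{|s|=n}\mu([s])\delta_{t_s}$. Then $\int y\,d\nu=\int y\,d\mu$. The $(m,s)$ coordinate of $\int\chi_{m,t}\,d\mu(t)$ is $\mu([s])$, and likewise for $\nu$. The numbers $\mu([s])$ and $\nu([s])$ are equal if $|s|\le n$, and both lie in $[0,\eta]$ otherwise. Therefore
\[
\Bigl\|\int z_{m,t}\,d\mu(t)-\int z_{m,t}\,d\nu(t)\Bigr\|\le\|Q\|\eta.
\]
The second integral belongs to $B$, and $\eta$ is arbitrary.
\end{proof}

The rest of the paper shows that $C[0,1]$ behaves differently. Let $M=M[0,1]$ with the variation norm $\|\cdot\|$, and let $K$ be the dual ball of an equivalent norm on $C[0,1]$. After scaling, $B_M\subset K\subset RB_M$ for some $R\ge1$. Let $d(u)$ be the distance from $u$ to $K$. The sets $\{d\le\tau\}=K+\tau B_M$ are convex and weak$^*$ compact.

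We shall construct a separable band $N\subset M$ and a functional $G$ with two properties. Functionals near $G$ can attain their maximum over $K$ only in $N$, and the points where they do so cannot be strongly exposed. The band will come from a Baire category construction. The descriptive set theory we use can be found in \cite[Sections 8, 17, 18 and 21]{Ke}.

For a Polish space $\Omega$, let $P(\Omega)$ be the Polish space of Borel probabilities with the topology of weak convergence. A generic $m\in P(\Omega)$ has full support, and it is non-atomic if $\Omega$ has no isolated points. A \emph{kernel} on $\Omega$ is a bounded weak$^*$ continuous map $v\colon\Omega\to M$. For a finite signed measure $m$ on $\Omega$, write $v[m]=\int v\,dm$. Then $m\mapsto v[m]$ is a kernel on $P(\Omega)$. Two observations will be used repeatedly.
\begin{itemize}
\item[(O1)] On bounded sets of positive measures, $\mu\perp\nu$ is a weak$^*$ $G_\delta$ relation. Indeed, it means $\|\mu-\nu\|\ge(\mu+\nu)([0,1])$, and the norm is lower semicontinuous.
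\item[(O2)] If $\mathcal R\subset\Omega^2$ is residual, the finitely supported probabilities $\sum a_l\delta_{\omega_l}$ with $(\omega_l,\omega_{l'})\in\mathcal R$ for $l\ne l'$ are dense in $P(\Omega)$. Indeed, such tuples $(\omega_l)$ are residual in each power of $\Omega$.
\end{itemize}

A \emph{system} is a nonempty Polish space $\Omega$ with kernels $v_0,\dots,v_k\ge0$ satisfying the following conditions.
\begin{itemize}
\item[(S1)] Each $v_0(\omega)$ is a probability, and for every $\mu\in M$ we have $v_0(\omega)\perp\mu$ for generic $\omega$.
\item[(S2)] For generic $m\in P(\Omega)$, the measures $v_0[m],\dots,v_k[m]$ are mutually singular.
\end{itemize}
By (S1), $\Omega$ has no isolated points.

\begin{lemma}\label{lem:split}
In a system, a generic $m\in P(\Omega)$ has the following property. If $f_0,\dots,f_k\in C[0,1]$, $u=\sum_if_iv_i[m]$ and $\tau>0$, then there is $h\in M$ with
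\[
\|h\|\ge\|f_0v_0[m]\|\quad\text{and}\quad d(u\pm h)\le d(u)+\tau.
\]
\end{lemma}

\begin{proof}
We first check that, for generic $m$,
\begin{equation}\label{eq:sing}
v_0[m|_A]\perp v_0[m|_{A'}]\quad\text{for all disjoint Borel sets }A,A'\subset\Omega.
\end{equation}
By (S1), (O1) and the Kuratowski--Ulam theorem, $v_0(\omega)\perp v_0(\omega')$ for a generic pair $(\omega,\omega')$. If $a,b\ge0$ are bounded continuous functions on $\Omega$ with $ab=0$, then (O1) and (O2) give $v_0[am]\perp v_0[bm]$ for generic $m$. Using finite unions of basic open sets, choose countably many such pairs so that any two disjoint compact sets are contained in $\{a>0\}$ and $\{b>0\}$, respectively, for one of the pairs. This proves \eqref{eq:sing} for compact sets. Inner regularity gives it for Borel sets.

The function $\nu\mapsto d(\sum_if_iv_i[\nu])$ is lower semicontinuous on $P(\Omega)$, hence continuous at a generic point. By separability of $C[0,1]$ and uniform approximation, a generic $m$ is a point of continuity for all choices of the $f_i$ at once.

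Take such an $m$ which is non-atomic and satisfies \eqref{eq:sing} and the conclusion of (S2). Let $(r_n)$ be a Rademacher sequence on $(\Omega,m)$. Then $(1\pm r_n)m\to m$ in $P(\Omega)$, so $h_n=\sum_if_iv_i[r_nm]$ satisfies $d(u\pm h_n)\to d(u)$. We have $|v_i[r_nm]|\le v_i[m]$, with equality for $i=0$ by \eqref{eq:sing}. Mutual singularity now gives $\|h_n\|\ge\|f_0v_0[m]\|$.
\end{proof}

A \emph{task} for a system consists of functions $f_0,\dots,f_k\in C[0,1]$ and numbers $\tau,s>0$. A \emph{solution} of the task at $m\in P(\Omega)$ is a measure $w\in M$, singular to every $v_i[m]$, such that
\[
\|w\|>s\quad\text{and}\quad d\Bigl(\sum_if_iv_i[m]+w\Bigr)\le\tau.
\]
The next lemma extends a system so that it contains a solution whenever one exists.

\begin{lemma}\label{lem:extend}
Fix a system $(\Omega,v_0,\dots,v_k)$, a task, a nonempty open set $O\subset P(\Omega)$ and a dense $G_\delta$ set $Z\subset P(\Omega)$. There are a system $(\Omega',v'_0,\dots,v'_{k+1})$ and a continuous map $\beta\colon P(\Omega')\to O$ with $v'_i[m']=v_i[\beta m']$ for $i\le k$, such that a generic $m'\in P(\Omega')$ satisfies the following:
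\begin{enumerate}
\item $\beta m'\in Z$;
\item if the task has a solution at $\beta m'$, it has one which is absolutely continuous with respect to $v'_{k+1}[m']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solutions are uniformly bounded, and $w\mapsto|w|$ is weak$^*$ Borel on bounded sets. Thus the pairs $(m,w)$ for which $w$ is a solution at $m$ form a Borel set. Its projection $I\subset P(\Omega)$ is analytic, so it has the Baire property. The Jankov--von Neumann theorem gives a Baire measurable choice of solutions $w(m)$, $m\in I$. Put $w(m)=0$ for $m\notin I$.

Baire measurable maps into compact metrizable spaces have continuous restrictions to residual sets. We can therefore find a nonempty convex open set $U$ with $\overline U\subset O$, and a dense $G_\delta$ subset $\Omega'$ of $U$, with these properties:
\begin{itemize}
\item the members of $\Omega'$ have full support, and $w$ and $|w|$ are continuous on $\Omega'$;
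\item either $\Omega'\cap I=\emptyset$, or $\Omega'\subset I$ and a single $g\in C[0,1]$ with $\|g\|_\infty\le1$ satisfies $\int g\,dw(m)>s$ for all $m\in\Omega'$.
\end{itemize}
For $m\in\Omega'$, put $v'_i(m)=v_i[m]$ for $i\le k$, and $v'_{k+1}(m)=|w(m)|$. Let $\beta m'=\int m\,dm'(m)$ be the barycentre of $m'$. Then $\beta$ is continuous, takes values in $\overline U$, and satisfies $v'_i[m']=v_i[\beta m']$ for $i\le k$.

\emph{Claim: if $Z'$ is a dense $G_\delta$ subset of $U$, then $\beta^{-1}(Z')$ is residual.}
Only density needs proof. Let $m'=\sum_la_l\delta_{m_l}$ be finitely supported, with $a_l>0$, and put $m=\sum_la_lm_l\in U$. Approximate the densities $a_l\,dm_l/dm$ in $L_1(m)$ by continuous functions $g_l$ with $\inf g_l>0$ and $\sum_lg_l=1$. The maps
\[
\theta_l(\nu)=\frac{g_l\nu}{\int g_l\,d\nu}
\]
are homeomorphisms of $P(\Omega)$. If the approximation is good enough, $\theta_l(m)$ lies in $U$ and is as close to $m_l$ as we wish. A generic $\nu$ near $m$ then satisfies $\nu\in Z'$ and $\theta_l(\nu)\in\Omega'$ for all $l$. The measure $\sum_l(\int g_l\,d\nu)\delta_{\theta_l(\nu)}$ is close to $m'$ and has barycentre $\nu$. This proves the claim.

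We verify (S1). For $\mu\in M$, the set $\{m\in P(\Omega):v_0[m]\perp\mu\}$ is $G_\delta$. It contains all finitely supported probabilities on a dense subset of $\Omega$. So it is residual in $P(\Omega)$, and hence in $\Omega'$.

We verify (S2). By the claim, $v'_0[m'],\dots,v'_k[m']$ are mutually singular for generic $m'$. Put $v'=\sum_{i\le k}v'_i$. For every $m\in\Omega'$ we have $v'_{k+1}(m)\perp v'(m)$. The $G_\delta$ set
\[
\Bigl\{\nu\in P(\Omega):v'_{k+1}(m)\perp\sum_{i\le k}v_i[\nu]\Bigr\}
\]
therefore contains every probability dominated by a multiple of $m$. It is dense because $m$ has full support. By the Kuratowski--Ulam theorem, $v'_{k+1}(m)\perp v'(\nu)$ for a generic pair $(m,\nu)\in(\Omega')^2$. Since this also holds whenever $\nu=m$, (O1) and (O2) give $v'_{k+1}[m']\perp v'[m']$ for generic $m'$.

Finally, the claim shows that $\beta m'\in Z\cap\Omega'$ for generic $m'$. If the task has a solution at such a point $\beta m'$, then $\Omega'\subset I$. In that case $|w[m']|\le v'_{k+1}[m']$ and $\|w[m']\|\ge\int g\,dw[m']>s$. Moreover,
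\[
\sum_if_iv_i[\beta m']+w[m']=\int\Bigl(\sum_if_iv_i[m]+w(m)\Bigr)dm'(m)\in K+\tau B_M.
\]
Together with (S2), this shows that $w[m']$ is the required solution.
\end{proof}

\begin{theorem}\label{thm:C01}
For every equivalent norm on $C[0,1]$, there is a nonempty open subset of $C[0,1]^{**}$ on which the bidual norm is nowhere Fr\'echet differentiable.
\end{theorem}

\begin{proof}
Fix a countable dense set $\mathcal F\subset C[0,1]$. List all tuples $(f_0,\dots,f_j,\tau,s)$ with $f_i\in\mathcal F$ and $\tau,s$ positive rationals, in such a way that the $k$th tuple ($k\ge0$) has $j\le k$. After adding zero functions, we call it the $k$th task.

We construct systems $(\Omega_k,v^k_0,\dots,v^k_k)$ and dense $G_\delta$ sets $Z_k\subset P(\Omega_k)$ whose members satisfy the conclusions of (S2) and Lemma \ref{lem:split}. Each $Z_k$ is given a compatible complete metric. We also construct continuous maps $\beta_k\colon Z_{k+1}\to Z_k$. Start with $\Omega_0=[0,1]$ and $v_0^0(t)=\delta_t$. At stage $k$, choose a nonempty open set $O_k\subset P(\Omega_k)$ such that the images of $O_k\cap Z_k$ in $Z_0,\dots,Z_k$ have diameter less than $2^{-k}$. Apply Lemma \ref{lem:extend} to the $k$th task, $O_k$ and $Z_k$. This gives the next system and $\beta_k$. Choose $Z_{k+1}$ so that its members also satisfy (1) and (2) of that lemma.

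Pick a point in each $Z_k$. Since $\beta_k(Z_{k+1})\subset O_k\cap Z_k$, the images of these points in any fixed $Z_j$ form a Cauchy sequence. The limits $m_j\in Z_j$ satisfy $\beta_jm_{j+1}=m_j$. Thus $\lambda_i=v_i^k[m_k]$ does not depend on $k\ge i$. The measures $\lambda_i$ are mutually singular, and $\lambda_0$ is a probability. If the $k$th task has a solution at $m_k$, choose a solution $w_{k+1}\ll\lambda_{k+1}$. Otherwise put $w_{k+1}=0$.

Let $N=\bigl(\bigoplus_iL_1(\lambda_i)\bigr)_{\ell_1}\subset M$. The finite sums $\sum f_i\lambda_i$ with $f_i\in\mathcal F$ are norm dense in $N$. For $\mu\in M$, let $\mu_i$ be its absolutely continuous part with respect to $\lambda_i$. Put $c=1/(2R)$ and define $G\in M^*$ by
\[
G(\mu)=\mu_0([0,1])+c\sum_{i\ge1}\int\sign\Bigl(\frac{dw_i}{d\lambda_i}\Bigr)d\mu_i.
\]
Suppose that some $H\in M^*$ with $\|H-G\|<c/4$ strongly exposes a point $z$ of $K$. By \v Smulyan's lemma, it suffices to reach a contradiction.

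First we show that $z\in N$. Write $z=z_N+w$ with $z_N\in N$ and $w$ singular to every $\lambda_i$, and assume that $w\ne0$. Fix a rational $s$ with $\|w\|/2<s<\|w\|$. For rational $\tau>0$, choose $f_i\in\mathcal F$ with $\|z_N-\sum f_i\lambda_i\|\le\tau$. These data form the $k$th task for some $k$, and $w$ is a solution of it at $m_k$. Hence $\|w_{k+1}\|>s$ and $d(z_N+w_{k+1})\le2\tau$. Since $z$ maximizes $H$ on $K$, while $G(w_{k+1})=c\|w_{k+1}\|$ and $G(w)=0$, we get
\[
2\tau\|H\|\ge H(w_{k+1})-H(w)\ge\frac{3c}4\|w_{k+1}\|-\frac c4\|w\|\ge\frac c8\|w\|.
\]
This is false for small $\tau$. So $z\in N$.

Next, the part $z_0$ of $z$ in $L_1(\lambda_0)$ is nonzero. Otherwise
\[
H(z)\le\frac{5c}4R=\frac58<1-\frac c4\le H(\lambda_0),
\]
although $\lambda_0\in K$.

Finally, given $\tau>0$, approximate $z$ within $\tau$ by a finite sum $\sum_{i\le k}f_i\lambda_i$ and apply Lemma \ref{lem:split} at $m_k$. We obtain $h$ with $\|h\|\ge\|z_0\|-\tau$ and $d(z\pm h)\le3\tau$. Choose $z^\pm\in K$ within $3\tau$ of $z\pm h$. Then
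\[
H(z^+)+H(z^-)\ge2H(z)-6\tau\|H\|,\qquad\|z^+-z^-\|\ge2\|z_0\|-8\tau.
\]
As $\tau\to0$, this contradicts the assumption that $H$ strongly exposes $z$.
\end{proof}

Recall that a Banach space has \emph{Lindenstrauss's property A} if, for every range space, the norm attaining operators defined on it are dense.

\begin{corollary}
The spaces $\ell_1$ and $L_1[0,1]$ have equivalent norms whose duals have property A. The space $C[0,1]$ has no such norm.
\end{corollary}

\begin{proof}
Property $\alpha$ implies property A \cite{Sc}, so the first assertion follows from Theorem \ref{thm:alpha}. If a space $E$ has property A and admits an equivalent locally uniformly rotund norm, then the functionals strongly exposing $B_E$ are dense in $E^*$ \cite[Theorem 2.1]{JMR}. The space $M[0,1]$ admits such a norm, being an $\ell_1$-sum of separable spaces (see \cite{DGZ}). Now apply Theorem \ref{thm:C01}.
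\end{proof}

Two questions are left open. We do not know whether the first assertion of Theorem \ref{thm:main} holds for all non-separable Banach spaces. Nor do we know an isomorphic characterization of the separable spaces that have an equivalent norm with densely Fr\'echet differentiable bidual norm. By Theorems \ref{thm:alpha} and \ref{thm:C01}, this class contains $C[0,1]\oplus\ell_1$ but not $C[0,1]$.

\end{document}
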